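\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\zbs}{zbs}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator*{\Exp}{\mathbf E}
\newcommand{\zo}{\{0,1\}}
\newcommand{\mo}{\{-1,+1\}}
\newcommand{\T}{^{\mathsf T}}

\title{Sharper Quantum-Classical Equivalence\\ for Composed Communication Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Boolean function $f$, let $F$ be the task of computing both $f(x\wedge y)$ and $f(x\vee y)$. Sherstov (2010) bounded the deterministic communication complexity of $F$ by the twelfth power of its bounded-error quantum complexity. The recent work of Bhattacharya et al.\ on AND-functions gives the seventh power, up to logarithmic factors. We prove the sixth power, with no logarithmic factors. When Alice chooses between $\wedge$ and $\vee$ separately in each coordinate, we prove the fourth power up to logarithmic factors, and this exponent is optimal. The same holds for every constant-size gadget that contains both AND and OR. The proof is a new lower bound based on entanglement entropy. Our bounds allow prior entanglement and do not depend on the input length. We also observe that no bound of this kind holds for $f(x\wedge y)$ alone.
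\end{abstract}

\section{Introduction}

In Yao's model of quantum communication~\cite{Yao}, Alice holds $x$, Bob holds $y$, and they exchange qubits in order to evaluate a function $F(x,y)$. We write $Q^*(F)$ for the number of qubits needed when they share prior entanglement and may err with probability $1/3$. The classical counterparts are the public-coin randomized complexity $R(F)$ and the deterministic complexity $D(F)$.

For many years it was conjectured that $R(F)$ and $Q^*(F)$ are polynomially related for all total functions. Gavinsky~\cite{Gav} refuted this in 2026, and Le~Gall~\cite{LG} enlarged the separation. It remains to understand which natural classes of problems do satisfy a polynomial relation, and with what exponent.

The most studied class consists of the problems $f(x\wedge y)$, where $f$ is a Boolean function on $n$ bits. Razborov~\cite{Raz} treated symmetric $f$. For arbitrary $f$, Sherstov~\cite{She10} considered the problem $F$ of computing both $f(x\wedge y)$ and $f(x\vee y)$, and proved
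\[
D(F)=O(Q^*(F)^{12}).
\]
Bhattacharya, Byramji, Chattopadhyay, Dahiya, and Lovett~\cite{BBCDL} recently proved $D=O((Q^*)^7\log^2 n)$ for $f(x\wedge y)$ alone. The same bound follows for $F$. Combining their theorem on sparsity with the rank bound of~\cite{She10} gives $\deg(f)=O(q^3\log q)$ for $q=Q^*(F)+2$. This replaces $\log^2 n$ by $\log q$ in the bound for $F$, but leaves the exponent at $7$.

A second class consists of the compositions $f(g_1,\dots,g_n)$ in which every gadget $g_i$ contains both AND and OR. Here Zhang~\cite{Zha} and Sherstov~\cite{She10} obtained the exponent $6$ for gadgets of constant size, and the degree bound just mentioned lowers it to $5$. The exponent $4$ was known for special gadgets, such as the one used in the pattern matrix method~\cite{She11} and the strongly balanced gadgets of Lee and Zhang~\cite{LZ}. For those gadgets approximate degree is a lower bound on quantum communication, and one can apply the results of Aaronson et al.~\cite{ABKRT}.

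\subsection{Our Results}

Our first result improves the main theorem of~\cite{She10} and the bound that follows from~\cite{BBCDL}. It involves two one-sided versions of block sensitivity, $\zbs(f)$ and $\obs(f)$, defined in Section~\ref{sec:measures}.

\begin{theorem}\label{thm:main}
Let $f$ be any Boolean function on $\zo^n$, and let $F$ be the problem of computing the pair $(f(x\wedge y),f(x\vee y))$. Then
\[
Q^*(F)\;\ge\;\Omega\bigl(\max\{\zbs(f),\obs(f)\}^{1/2}\bigr)\;\ge\;\Omega\bigl(D(F)^{1/6}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For every $f$, at least one of the problems $f(x\wedge y)$ and $f(x\vee y)$ satisfies $D=O((Q^*)^6)$.
\end{corollary}

In $F$, the same connective is applied in all coordinates. Suppose instead that Alice's input specifies, for each $i$, whether the $i$th argument of $f$ is $x_i\wedge y_i$ or $x_i\vee y_i$. She then decides whether that argument is $0$, $1$, or $y_i$. The resulting gadget is the \emph{selector} $\sel\colon\{0,1,*\}\times\zo\to\zo$, given by
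\[
\sel(0,y)=0,\qquad \sel(1,y)=1,\qquad \sel(*,y)=y.
\]
For this version we determine the exponent. The result covers all the gadgets considered in~\cite[\S7]{She10}. Below, $\dt(f)$ is the decision tree depth of $f$.

\begin{theorem}\label{thm:composed}
Let $f$ be any Boolean function on $\zo^n$. Let $g_i\colon X_i\times Y_i\to\zo$, for $i=1,\dots,n$, be functions whose matrices each contain both
\begin{equation}\label{eqn:patterns}
\begin{bmatrix}1&0\\0&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}0&1\\1&1\end{bmatrix}
\end{equation}
as submatrices, in some order of the rows and columns. Put $G=f(g_1,\dots,g_n)$ and $q=Q^*(G)+2$. Then
\[
\dt(f)=O(q^4\log^6 q).
\]
In particular, $D(G)=O(q^4\log^6 q)$ for gadgets of constant size, such as the selector.
\end{theorem}

The exponent $4$ cannot be lowered for any fixed gadget of this kind (Proposition~\ref{prop:tight}).

The input length $n$ does not appear in either theorem. Our last result shows that this would be impossible with conjunctions alone. It is a short consequence of the separations in~\cite{Gav,LG}.

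\begin{theorem}\label{thm:and}
Fix $\epsilon>0$. For infinitely many $n$ there is a Boolean function $f$ on $\zo^n$ such that $F_1=[f(x\wedge y)]_{x,y}$ satisfies
\[
Q^*(F_1)\le(\log\log n)^{O(1)}\qquad\text{and}\qquad R(F_1)\ge\Omega\bigl((\log n)^{1-\epsilon}\bigr).
\]
\end{theorem}

Thus the open problem that motivated~\cite{She10} has a negative answer if it is read literally. The dependence on $n$ in~\cite{BBCDL} is needed even for randomized protocols.

Two gaps remain. For the problem $F$ of Theorem~\ref{thm:main}, we show only that the best exponent lies between $4$ and $6$. For $f(x\wedge y)$ alone, we do not improve the exponent $7$ of~\cite{BBCDL}.

\subsection{Our Techniques}

The proof of Theorem~\ref{thm:main} is combinatorial. A conjunction lets the players hide a block of zeros that turns into ones, and a disjunction lets them hide a block of ones that turns into zeros. Neither handles a block that contains both values. Sherstov removes such blocks with a theorem of Kenyon and Kutin~\cite{KK}, at a quadratic cost. We avoid them altogether. We run the decision tree algorithm of Nisan~\cite{Nis} and Beals et al.~\cite{BBCMW}, but always query a certificate for the all-zero completion of the answers seen so far. Every block in the analysis is then one-sided.

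The proof of Theorem~\ref{thm:composed} is analytic. By Huang's theorem~\cite{Hua}, it suffices to show that quantum communication is at least the spectral sensitivity $\lambda(f)$, up to logarithmic factors. The pattern matrix method relies on a player's ability to negate the output of a gadget, and the selector does not allow this. We argue instead in three steps.

\begin{enumerate}
\item Multiplying the amplitudes of a bipartite state by the entries of a sign matrix $M$ changes its entanglement entropy by at most about $Q^*(M)$.
\item With the selector, the players can encode any state $v$ so that Bob sees its $i$th qubit with probability $p_i$ and a fixed biased qubit otherwise. Multiplication by $M$ then acts as $v\mapsto fv$.
\item Bob's entropy is a complicated function of $v$, but its linear term in each $p_i$ is explicit. We draw the $p_i$ from two distributions that have different means and equal moments of orders $2$ through about $\log n$. In the difference of the two expected entropies, essentially only the linear terms survive. For a suitable $v$, their sum changes by a multiple of $\lambda(f)$ under $v\mapsto fv$.
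\end{enumerate}

The first step follows the entropic lower bounds of Cleve et al.~\cite{CDNT}, van Dam and Hayden~\cite{DH}, and Montanaro and Winter~\cite{MW}. The third uses Lindeberg's replacement argument, together with moment matching of the kind used in statistics by, for example, Wu and Yang~\cite{WY}. To our knowledge, the encoding and the use of moment matching to linearize entanglement entropy are new.

\section{Preliminaries}

From now on, the outer function $f$ takes values in $\mo$, while gadgets take values in $\zo$. We write $e_B\in\zo^n$ for the indicator vector of a set $B$. All implied constants are absolute unless a parameter has been declared fixed.

\subsection{Matrices and Entropy}

All matrices are real. We write $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$, and $\|\cdot\|_{\mathrm{tr}}$ for the spectral, Frobenius, and trace norms, and $\|\cdot\|_\infty$ for the largest absolute value of an entry. The entrywise product is $P\circ\Phi$, and $\langle P,\Phi\rangle=\sum P_{ab}\Phi_{ab}$.

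The norm $\gamma_2(P)$ is the least value of $\max_a\|u_a\|_2\cdot\max_b\|w_b\|_2$ over all representations $P_{ab}=\langle u_a,w_b\rangle$. We use the standard inequality
\begin{equation}\label{eqn:schur}
\|P\circ\Phi\|_{\mathrm{tr}}\le\gamma_2(P)\,\|\Phi\|_{\mathrm{tr}}.
\end{equation}

A \emph{density matrix} is a positive semidefinite matrix of trace $1$. Its entropy is $S(\rho)=-\tr(\rho\ln\rho)$. We write $\preceq$ for the semidefinite order, and put
\[
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]

\subsection{Sensitivity, Degree, and Decision Trees}\label{sec:measures}

Fix $f\colon\zo^n\to\mo$. A set $B$ is \emph{sensitive} at $z$ if $f(z\oplus e_B)\ne f(z)$. The \emph{block sensitivity} $\bs(f)$ is the largest number of pairwise disjoint sets that are sensitive at a common point $z$.

If $z$ is required to equal $0$ on all these sets, one obtains the \emph{zero block sensitivity} $\zbs(f)$ of Buhrman and de Wolf~\cite{BW}, which is called monotone block sensitivity in~\cite{KLMY}. If $z$ is required to equal $1$ on them, one obtains $\obs(f)$. Negating all the variables interchanges $\zbs$ and $\obs$. Fixing variables increases neither.

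Let $\deg(f)$ be the degree of $f$ as a real multilinear polynomial. Let $A_f$ be the adjacency matrix of the graph on $\zo^n$ whose edges are the hypercube edges $\{z,z'\}$ with $f(z)\ne f(z')$. The \emph{spectral sensitivity} $\lambda(f)$ is the largest eigenvalue of $A_f$.

\begin{theorem}[Midrijanis~\cite{Mid}]\label{thm:mid}
Every Boolean function satisfies $\dt(f)\le\bs(f)\deg(f)$.
\end{theorem}

\begin{theorem}[Huang~\cite{Hua}; stated in this form in~\cite{ABKRT}]\label{thm:huang}
Every Boolean function satisfies $\deg(f)\le\lambda(f)^2$.
\end{theorem}

\subsection{Communication Complexity}

We identify a two-party function with its matrix. Passing to a submatrix or repeating rows does not increase communication complexity. We use quantum protocols only through the next two results.

\begin{theorem}[Razborov~\cite{Raz}; see {\cite[\S4]{She10}}]\label{thm:udisj}
If $h\colon\zo^k\to\mo$ satisfies $h(e_{\{i\}})\ne h(0)$ for all $i$, then $Q^*([h(x\wedge y)]_{x,y})=\Omega(\sqrt k)$.
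\end{theorem}

Linial and Shraibman~\cite{LS} showed that the matrix of acceptance probabilities of a $c$-qubit protocol with prior entanglement has $\gamma_2$ norm at most $2^{O(c)}$. Together with error reduction by majority vote, this gives the following.

\begin{theorem}[Linial and Shraibman]\label{thm:ls}
For every sign matrix $M$ and every $\epsilon\in(0,1/4]$, there is a matrix $P$ with
\[
\|P-M\|_\infty\le\epsilon\qquad\text{and}\qquad \gamma_2(P)\le(1/\epsilon)^{O(Q^*(M)+1)}.
\]
\end{theorem}

\section{Combinatorial Ingredients}

We first bound decision tree depth in terms of one-sided block sensitivity alone.

\begin{lemma}\label{lem:cert}
For every $f\colon\zo^n\to\mo$ there is a set $H$ of at most $\zbs(f)\obs(f)$ variables such that $f(z)=f(0)$ whenever $z$ is zero on $H$.
\end{lemma}

\begin{proof}
Call a set \emph{minimal} if it is sensitive at $0$ and none of its proper subsets is. If $B$ is minimal, then every singleton in $B$ is sensitive at $e_B$. Hence $|B|\le\obs(f)$.

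Let $H$ be the union of a maximal family of pairwise disjoint minimal sets. The family has at most $\zbs(f)$ members, which gives the bound on $|H|$. If $f(z)\ne f(0)$, then the support of $z$ contains a minimal set. That set meets $H$, by the maximality of the family.
\end{proof}

\begin{theorem}\label{thm:dt}
Every $f\colon\zo^n\to\mo$ satisfies
\[
\dt(f)\le 3\zbs(f)\obs(f)\min\{\zbs(f),\obs(f)\}.
\]
\end{theorem}

\begin{proof}
We may assume that $f$ is not constant, so that $\obs(f)\ge1$. Since negating the variables interchanges the two measures, it is enough to prove $\dt(f)\le3\zbs(f)\obs(f)^2$.

The decision tree works in rounds. At the start of round $t$, let $f_t$ be the function of the unqueried variables that is obtained from $f$ by substituting the answers received so far. If $f_t$ is constant, output its value. Otherwise, apply Lemma~\ref{lem:cert} to $f_t$ and query all the variables in the resulting set $H_t$. Each round makes at most $\zbs(f)\obs(f)$ queries, and the sets $H_t$ are pairwise disjoint.

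Suppose that $T$ rounds have been completed and $f_{T+1}$ is not constant. Fix $c\in\mo$, and choose $z\in\zo^n$ that agrees with all the answers and has $f(z)=-c$. For each $t\le T$ with $f_t(0)=c$, put
\[
B_t=\{i\in H_t: z_i=1\}.
\]
The string $z\oplus e_{B_t}$ agrees with the answers of rounds $1,\dots,t-1$ and is zero on $H_t$. Therefore
\[
f(z\oplus e_{B_t})=f_t(0)=c\ne f(z).
\]
The sets $B_t$ are thus disjoint and sensitive at $z$, and $z$ equals $1$ on all of them. It follows that $f_t(0)=c$ for at most $\obs(f)$ indices $t\le T$.

This holds for both values of $c$, so $T\le2\obs(f)$. The tree therefore makes queries in at most $2\obs(f)+1\le3\obs(f)$ rounds.
\end{proof}

\begin{remark}
Both measures are at most $\bs(f)$. So Theorem~\ref{thm:dt} contains, up to the constant, the bound $\dt(f)\le\bs(f)^3$ of~\cite{BBCMW}.
\end{remark}

The next lemma reduces general gadgets to the selector.

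\begin{lemma}\label{lem:gadget}
A $0/1$ matrix that contains both patterns in \eqref{eqn:patterns} also contains the matrix of $\sel$ or its transpose, in some order of the rows and columns.
\end{lemma}

\begin{proof}
Suppose not. Then no two rows can share a $0$, share a $1$, and differ somewhere, since those three positions would form the transposed selector. The same is true of any two columns.

Let the pattern with three ones occupy columns $c_1,c_2$, and let $r$ be its all-ones row. Let the pattern with three zeros occupy columns $c_3,c_4$ and rows $r',r''$, where $r'$ is its all-zeros row.

Columns $c_3,c_4$ share a $0$ and differ, so they never share a $1$. Hence $r$ has a $0$ in one of them, and so $r$ and $r'$ share a $0$.

Columns $c_1,c_2$ share a $1$ and differ, so they never share a $0$. Hence $r'$ has a $1$ in one of them, and so $r$ and $r'$ share a $1$.

For the same reason, $r''$ has a $1$ in some column $c\in\{c_1,c_2\}$. Rows $r',r''$ share a $0$ and differ, so they never share a $1$. Thus $r'$ has a $0$ in column $c$, where $r$ has a $1$.

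Rows $r$ and $r'$ now share a $0$, share a $1$, and differ, which is a contradiction.
\end{proof}

\section{Analytic Ingredients}

The goal of this section is Theorem~\ref{thm:lifting}, which lifts spectral sensitivity through the selector. We start with the connection between communication and entropy. A matrix $\Phi$ with $\|\Phi\|_{\mathrm F}=1$ can be viewed as the amplitudes of a bipartite state, in which case $\Phi\T\Phi$ is Bob's density matrix.

\begin{lemma}\label{lem:entropy}
Let $M$ be a sign matrix with $2^m$ columns, where $m\ge2$. Let $\Phi$ be a matrix of the same shape with $\|\Phi\|_{\mathrm F}=1$, and put $\Phi'=M\circ\Phi$. Then
\[
\bigl|S({\Phi'}\T\Phi')-S(\Phi\T\Phi)\bigr|=O\bigl((Q^*(M)+1)\log m\bigr).
\]
\end{lemma}

\begin{proof}
We have $\|\Phi'\|_{\mathrm F}=1$ and $\Phi=M\circ\Phi'$. By symmetry, it is enough to bound $S({\Phi'}\T\Phi')-S(\Phi\T\Phi)$ from above.

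For $t\ge0$, let $\beta(t)$ be the sum of those squared singular values of $\Phi$ that are smaller than $e^{-t}$. Define $\beta'(t)$ in the same way for $\Phi'$. Then
\[
S(\Phi\T\Phi)=\int_0^\infty\beta(t)\,dt,\qquad S({\Phi'}\T\Phi')=\int_0^\infty\beta'(t)\,dt.
\]
Put $\epsilon=1/(4m)$ and take $P$ from Theorem~\ref{thm:ls}. Set $\gamma=\max\{1,\gamma_2(P)\}$ and $K=2\ln(\gamma/\epsilon)$, so that $K=O((Q^*(M)+1)\log m)$.

Fix $t\ge0$. Split the singular value decomposition of $\Phi$ as $\Phi_1+\Phi_2$, where $\Phi_2$ collects the terms counted by $\beta(t)$. Then
\[
\|\Phi_2\|_{\mathrm F}^2=\beta(t),\qquad \|\Phi_1\|_{\mathrm F}\le1,\qquad \|\Phi_1\|_{\mathrm{tr}}\le e^{t/2}.
\]
The last bound holds because each nonzero singular value $s$ of $\Phi_1$ obeys $s\le e^{t/2}s^2$. Similarly, let $\Psi$ collect the terms of $\Phi'$ that are counted by $\beta'(t+K)$. Then
\[
\|\Psi\|\le e^{-(t+K)/2},\qquad \|\Psi\|_{\mathrm F}^2=\langle\Psi,\Phi'\rangle=\beta'(t+K).
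\]
By Cauchy--Schwarz and \eqref{eqn:schur},
\begin{align*}
\beta'(t+K)&=\langle\Psi,M\circ\Phi_2\rangle+\langle\Psi,(M-P)\circ\Phi_1\rangle+\langle\Psi,P\circ\Phi_1\rangle\\
&\le\sqrt{\beta'(t+K)\,\beta(t)}+\epsilon+\gamma e^{-K/2}\\
&\le\tfrac12\beta'(t+K)+\tfrac12\beta(t)+2\epsilon.
\end{align*}
Hence $\beta'(t+K)\le\beta(t)+4\epsilon$.

Since $\Phi'$ has at most $2^m$ singular values, we also have $\beta'(t)\le\min\{1,e^{m-t}\}$. Splitting the integral at $K$ and $K+m$ gives
\[
\int_0^\infty\beta'(t)\,dt\le K+\Bigl(\int_0^m\beta(t)\,dt+4\epsilon m\Bigr)+1\le S(\Phi\T\Phi)+K+2.\qedhere
\]
\end{proof}

We next study a particular noise channel. Put
\[
\tau=\frac12I+\frac14X,\qquad \Lambda_p(\rho)=p\rho+(1-p)\tr(\rho)\,\tau\qquad(0\le p\le1).
\]
Thus $\Lambda_p$ keeps a qubit with probability $p$ and otherwise replaces it by $\tau$. The eigenvalues of $\tau$ are $3/4$ and $1/4$. Consequently,
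\begin{equation}\label{eqn:logtau}
\ln\tau=\kappa X+\text{(a multiple of $I$)},\qquad\text{where }\kappa=\tfrac12\ln3.
\end{equation}

The essential point of the next lemma is that the linear term depends only on the qubit being acted on, while the other terms are bounded independently of the dimension.

\begin{lemma}\label{lem:site}
Let $\rho$ be a density matrix on $\mathbb R^2\otimes\mathbb R^N$, and let $\rho_1$ be its marginal on the first factor. There are reals $c_0,c_2,c_3,\dots$, with $|c_j|\le7^j$ for $j\ge2$, such that
\[
S\bigl((\Lambda_p\otimes\mathrm{id})(\rho)\bigr)=c_0-\kappa\Bigl(\tr(X\rho_1)-\frac12\Bigr)p+\sum_{j\ge2}c_jp^j,\qquad 0\le p\le\frac1{14}.
\]
\end{lemma}

\begin{proof}
Let $\rho_2$ be the marginal on the second factor, and put $\sigma=\tau\otimes\rho_2$ and $\Delta=\rho-\sigma$. The function to be expanded is $s(p)=S(\sigma+p\Delta)$.

The average of $(U\otimes I)\rho(U\otimes I)\T$ over $U\in\{I,X,Z,XZ\}$ equals $\frac12I\otimes\rho_2$. Therefore $\rho\preceq2I\otimes\rho_2\preceq8\sigma$. After restricting the second factor to the range of $\rho_2$, we may assume that $\sigma$ is invertible. We have
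\begin{equation}\label{eqn:dominate}
-\sigma\preceq\Delta\preceq7\sigma.
\end{equation}

Since $\tr\Delta=0$, we have $s'(p)=-\tr(\Delta\ln(\sigma+p\Delta))$. The marginals of $\Delta$ are $\rho_1-\tau$ and $0$, and $\ln\sigma=\ln\tau\otimes I+I\otimes\ln\rho_2$. So \eqref{eqn:logtau} gives
\[
s'(0)=-\tr\bigl((\rho_1-\tau)\ln\tau\bigr)=-\kappa\Bigl(\tr(X\rho_1)-\frac12\Bigr).
\]

For $r\ge0$, put $T_r=(\sigma+rI)^{-1/2}\Delta(\sigma+rI)^{-1/2}$. The integral formula for the derivative of the matrix logarithm yields
\begin{equation}\label{eqn:second}
s''(p)=-\int_0^\infty\tr\Bigl[\bigl(\Delta(\sigma+p\Delta+rI)^{-1}\bigr)^2\Bigr]dr
=-\int_0^\infty\tr\bigl[T_r^2(I+pT_r)^{-2}\bigr]dr.
\end{equation}
Write $T_r=W_rT_0W_r$, where $W_r=\sigma^{1/2}(\sigma+rI)^{-1/2}$. We have $\|W_r\|\le1$, and $\|T_0\|\le7$ by \eqref{eqn:dominate}. Hence $\|T_r\|\le7$, and
\[
\tr T_r^2=\tr\bigl[(T_0W_r^2)^2\bigr]\le\|T_0W_r^2\|_{\mathrm F}^2\le49\tr W_r^4.
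\]
Each eigenvalue $u$ of $\sigma$ contributes $\int_0^\infty u^2(u+r)^{-2}\,dr=u$ to $\int_0^\infty\tr W_r^4\,dr$. This integral therefore equals $1$. It follows that
\[
\int_0^\infty|\tr T_r^j|\,dr\le7^{j-2}\cdot49=7^j,\qquad j\ge2.
\]
For $p\le1/14$ we may thus expand \eqref{eqn:second} in powers of $p$ and integrate twice, term by term. This gives the claim with $c_j=\frac{(-1)^{j+1}}{j}\int_0^\infty\tr T_r^j\,dr$.
\end{proof}

We will cancel the nonlinear terms by averaging over $p$.

\begin{lemma}\label{lem:moments}
For every integer $L\ge2$ there are probability measures $\mu_+,\mu_-$ on $[0,1/14]$ that have the same $j$th moment for $j=2,\dots,L$ and satisfy
\[
\Exp_{\mu_+}p-\Exp_{\mu_-}p\ge\frac1{14L^2}.
\]
\end{lemma}

\begin{proof}
By A.~A.~Markov's inequality, every polynomial $\pi$ of degree at most $L$ satisfies
\[
|\pi'(0)|\le28L^2\max_{[0,1/14]}|\pi|.
\]
The Hahn--Banach and Riesz theorems then provide a signed measure $\omega$ on $[0,1/14]$, of total variation at most $28L^2$, such that $\int\pi\,d\omega=\pi'(0)$ for all these $\pi$.

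Taking $\pi=1$ shows that the positive and negative parts $\omega_+,\omega_-$ have a common mass $w\le14L^2$. Taking $\pi(p)=p$ shows that $w>0$. The measures $\mu_\pm=\omega_\pm/w$ have the same moments of orders $2,\dots,L$, and their means differ by $1/w$.
\end{proof}

For $\mathbf p\in[0,1]^m$, put $\Lambda_{\mathbf p}=\Lambda_{p_1}\otimes\cdots\otimes\Lambda_{p_m}$. Let $A$ be the adjacency matrix of the hypercube $\zo^m$. Equivalently, $A$ is the sum over $i$ of the matrix $X$ acting on qubit $i$.

\begin{theorem}[Linearization]\label{thm:linear}
For every $m\ge2$ there are probability measures $\mu_\pm$ on $[0,1]$ and a number $\delta=\Omega(1/\log^2m)$ such that every density matrix $\rho$ on $m$ qubits satisfies
\[
\left|\Exp_{\mathbf p\sim\mu_+^m}S(\Lambda_{\mathbf p}(\rho))-\Exp_{\mathbf p\sim\mu_-^m}S(\Lambda_{\mathbf p}(\rho))+\delta\kappa\Bigl(\tr(A\rho)-\frac m2\Bigr)\right|\le1.
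\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:moments} with $L=\lceil\log_2m\rceil+1$, and let $\delta$ be the difference of the means. We pass from $\mu_-^m$ to $\mu_+^m$ by changing the distribution of one coordinate at a time.

Consider the step that changes $p_i$, and condition on the values of the other coordinates. The channels on the other qubits turn $\rho$ into a density matrix $\tilde\rho$. Its marginal on qubit $i$ is still $\rho_i$, the $i$th marginal of $\rho$.

Now apply Lemma~\ref{lem:site} to $\tilde\rho$, with qubit $i$ as the first factor. The constant term and the terms of orders $2,\dots,L$ have the same expectation under $\mu_+$ and $\mu_-$. The $j$th moments of both measures lie in $[0,14^{-j}]$. So this step changes the expected entropy by $-\delta\kappa(\tr(X\rho_i)-1/2)$, up to an error of at most
\[
\sum_{j>L}7^j\,14^{-j}=2^{-L}.
\]
Sum over the $m$ steps, and use $\sum_i\tr(X\rho_i)=\tr(A\rho)$ and $m2^{-L}\le1$.
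\end{proof}

We can now prove the lower bound.

\begin{theorem}\label{thm:lifting}
Let $h\colon\zo^m\to\mo$, where $m\ge2$, and put
\[
M=\bigl[h(\sel(a_1,y_1),\dots,\sel(a_m,y_m))\bigr]_{a\in\{0,1,*\}^m,\;y\in\zo^m}.
\]
Then
\[
\lambda(h)=O\bigl((Q^*(M)+1)\log^3m\bigr).
\]
\end{theorem}

\begin{proof}
We first encode a single qubit. Let $\theta=\tau^{1/2}$ and $\mathcal R=\{*\}\cup\zo^2$. Assign to each $\alpha\in\mathcal R$ a selector input $a(\alpha)$, by $a(*)=*$ and $a((b,r))=b$. For $z\in\zo$ and $p\in[0,1]$, define a matrix $E_p^z$, with rows indexed by $\mathcal R$ and columns by $y\in\zo$, as follows:
\[
E_p^z(*,y)=\sqrt p\;\mathbf 1[y=z],\qquad
E_p^z((b,r),y)=\sqrt{1-p}\;\mathbf 1[b=z]\;\theta_{r,y}.
\]
These matrices have two properties. First,
\begin{equation}\label{eqn:support}
E_p^z(\alpha,y)\ne0\quad\Longrightarrow\quad\sel(a(\alpha),y)=z.
\end{equation}
Second, if $u_0,u_1$ denote the standard basis vectors of $\mathbb R^2$, then
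\begin{equation}\label{eqn:gram}
(E_p^z)\T E_p^{z'}=p\,u_zu_{z'}\T+(1-p)\,\mathbf 1[z=z']\,\tau=\Lambda_p(u_zu_{z'}\T).
\end{equation}

For a unit vector $v$ indexed by $\zo^m$, and for $\mathbf p\in[0,1]^m$, put
\[
\Phi_{\mathbf p}(v)=\sum_{z\in\zo^m}v(z)\,E_{p_1}^{z_1}\otimes\cdots\otimes E_{p_m}^{z_m}.
\]
By \eqref{eqn:gram}, we have $\Phi_{\mathbf p}(v)\T\Phi_{\mathbf p}(v)=\Lambda_{\mathbf p}(vv\T)$. In particular, $\|\Phi_{\mathbf p}(v)\|_{\mathrm F}=1$.

Let $\tilde M$ be the matrix with rows indexed by $\mathcal R^m$ whose row $(\alpha_1,\dots,\alpha_m)$ is row $(a(\alpha_1),\dots,a(\alpha_m))$ of $M$. Then $Q^*(\tilde M)\le Q^*(M)$. By \eqref{eqn:support}, $\tilde M$ equals $h(z)$ on the support of the $z$th summand of $\Phi_{\mathbf p}(v)$. Hence
\[
\tilde M\circ\Phi_{\mathbf p}(v)=\Phi_{\mathbf p}(w),\qquad\text{where }w(z)=h(z)v(z).
\]
Lemma~\ref{lem:entropy} now shows that for all $\mathbf p$,
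\begin{equation}\label{eqn:close}
\bigl|S(\Lambda_{\mathbf p}(vv\T))-S(\Lambda_{\mathbf p}(ww\T))\bigr|\le\Gamma,
\end{equation}
where $\Gamma=O((Q^*(M)+1)\log m)$ does not depend on $\mathbf p$.

Choose $v$ to be a unit eigenvector of $A_h$ with eigenvalue $\lambda(h)$. Then
\[
v\T Av-w\T Aw=\sum_{z,z'}A_{zz'}\,v(z)v(z')\bigl(1-h(z)h(z')\bigr)=2v\T A_hv=2\lambda(h).
\]
Apply Theorem~\ref{thm:linear} to $vv\T$ and to $ww\T$, and subtract. In view of \eqref{eqn:close}, the result is
\[
2\delta\kappa\,\lambda(h)\le2\Gamma+2.
\]
Since $\delta=\Omega(1/\log^2m)$, the theorem follows.
\end{proof}

\section{Quantum-Classical Equivalence}

This section proves Theorem~\ref{thm:main}. For $f\colon\zo^n\to\mo$, write $F_1=[f(x\wedge y)]_{x,y}$ and $F_2=[f(x\vee y)]_{x,y}$. We begin with the standard embedding of unique disjointness.

\begin{lemma}\label{lem:embed}
$Q^*(F_1)=\Omega(\sqrt{\zbs(f)})$ and $Q^*(F_2)=\Omega(\sqrt{\obs(f)})$.
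\end{lemma}

\begin{proof}
Let $k=\zbs(f)$. Fix disjoint sets $B_1,\dots,B_k$ that are sensitive at a point $z$ equal to zero on all of them. Define $\iota\colon\zo^k\to\zo^n$ by $\iota(u)=z+\sum_ju_je_{B_j}$, and let $h(u)=f(\iota(u))$.

Since $\iota(u\wedge u')=\iota(u)\wedge\iota(u')$, the matrix $[h(u\wedge u')]_{u,u'}$ is a submatrix of $F_1$. Theorem~\ref{thm:udisj} gives the first bound. The second follows by negating all the variables.
\end{proof}

\begin{theorem}\label{thm:asym}
Put $q_1=Q^*(F_1)$ and $q_2=Q^*(F_2)$. Then
\[
D(F_1)+D(F_2)\le4\dt(f)=O\bigl(q_1^2\,q_2^2\,\min\{q_1,q_2\}^2\bigr).
\]
\end{theorem}

\begin{proof}
In either problem, the players can answer a query of a decision tree for $f$ by exchanging the two bits $x_i$ and $y_i$. This gives the first inequality. The bound on $\dt(f)$ follows from Theorem~\ref{thm:dt} and Lemma~\ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
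A protocol for $F$ solves both $F_1$ and $F_2$. So Lemma~\ref{lem:embed} gives the first inequality of the theorem. By Theorem~\ref{thm:dt},
\[
D(F)\le4\dt(f)\le12\max\{\zbs(f),\obs(f)\}^3,
\]
which is the second. For the corollary, apply Theorem~\ref{thm:asym} and take the problem $F_j$ with the larger $q_j$.
\end{proof}

\section{Conjunctions Alone}

We now show that every communication problem is equivalent to a problem $f(x\wedge y)$ on exponentially longer inputs.

\begin{lemma}\label{lem:universal}
For every $N\times N$ sign matrix $M$ there is $f\colon\zo^{2N}\to\mo$ such that $F_1=[f(x\wedge y)]_{x,y}$ contains $M$ as a submatrix and satisfies $Q^*(F_1)=O(Q^*(M)+1)$.
\end{lemma}

\begin{proof}
Split the input of $f$ into two halves of length $N$. If each half has exactly one zero, in positions $i$ and $j$ respectively, let $f$ equal $M_{ij}$. Otherwise let $f$ equal $+1$. We recover $M$ by giving Alice a string whose only zero is in the first half, and Bob a string whose only zero is in the second.

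For the protocol, note that the zeros of $x\wedge y$ are those of $x$ together with those of $y$. For each half, each player announces whether he or she has no zeros, one zero, or more than one. If both players have exactly one zero in the same half, they compare the two positions with a public-coin equality test. This takes $O(1)$ bits and has error at most $1/20$.

Barring an error, the players now know whether each half of $x\wedge y$ has exactly one zero. If not, they output $+1$. Otherwise, each of $i$ and $j$ is known to at least one player. A player who knows both announces $M_{ij}$. If neither does, they run a protocol for $M$ with error $1/10$, in which the holder of $i$ plays the row player.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Le~Gall~\cite{LG} constructs, for every fixed $\epsilon>0$, total functions on $\ell$-bit inputs with quantum communication complexity $(\log\ell)^{O(1)}$ and randomized communication complexity $\Omega(\ell^{1-\epsilon})$. Apply Lemma~\ref{lem:universal} to their matrices, with $N=2^\ell$ and $n=2^{\ell+1}$.
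\end{proof}

\section{Results for Composed Functions}

It remains to prove Theorem~\ref{thm:composed} and to show that its exponent is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:composed}]
We bound the block sensitivity and the degree of $f$ separately.

The bound on block sensitivity is that of~\cite{Zha,She10}. Choose a point $z$ at which $\bs(f)$ is attained, and put $f_z(u)=f(u\oplus z)$. Then $\zbs(f_z)\ge\bs(f)$. The patterns \eqref{eqn:patterns} are the matrices of $x_i\wedge y_i$ and of its negation, so $[f_z(x\wedge y)]_{x,y}$ is a submatrix of $G$. By Lemma~\ref{lem:embed},
\begin{equation}\label{eqn:bs}
\bs(f)=O(q^2).
\end{equation}

For the degree, let $d=\deg(f)$, which we may assume is at least $4$. Fix a monomial of $f$ of degree $d$. By Lemma~\ref{lem:gadget}, each of its variables has a gadget that contains $\sel$ or the transpose of $\sel$. Hence there is a set $B$ of $m\ge d/2$ of these variables whose gadgets all contain the selector in the same orientation. Interchanging the players if necessary, we may assume that they contain $\sel$ itself.

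View $f$ as a polynomial in the variables of $B$. The coefficient of $\prod_{i\in B}z_i$ is a nonzero multilinear polynomial in the other variables, so it is nonzero under some Boolean assignment to them. That assignment leaves a function $h\colon\zo^m\to\mo$ of degree $m$. Since no gadget is constant, the assignment can be realized by fixing the players' inputs outside $B$.

The composition of $h$ with $\sel$ is therefore a submatrix of $G$. Theorems~\ref{thm:huang} and~\ref{thm:lifting} give
\[
\sqrt m\le\lambda(h)=O(q\log^3m).
\]
This forces $\log m=O(\log q)$, and so
\begin{equation}\label{eqn:deg}
\deg(f)\le2m=O(q^2\log^6q).
\end{equation}

By Theorem~\ref{thm:mid}, the bounds \eqref{eqn:bs} and \eqref{eqn:deg} imply $\dt(f)=O(q^4\log^6q)$. Finally, simulating an optimal decision tree shows that $D(G)\le\dt(f)\max_i(D(g_i)+1)$.
\end{proof}

The matching separation is a combination of known results.

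\begin{proposition}\label{prop:tight}
Fix a gadget $g$ that contains the patterns \eqref{eqn:patterns}. There is a family of functions $f$ for which $G=f(g,\dots,g)$ has unbounded deterministic complexity and
\[
D(G)\ge Q^*(G)^{4-o(1)}.
\]
The same holds for the problem $F$ of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Ambainis et al.~\cite{ABBLSS} construct total functions $\varphi$ on $N$ bits with $\dt(\varphi)\ge N^{1-o(1)}$ and bounded-error quantum query complexity at most $N^{1/4+o(1)}$. Let $f$ be obtained from $\varphi$ by replacing each variable with the parity of $b=\lceil C\log N\rceil$ new variables, where $C$ is a large constant.

Then $[f(x\wedge y)]_{x,y}$ is the composition of $\varphi$ with the inner product function on $b$ bits. By the simulation theorem of Chattopadhyay et al.~\cite{CKLM}, this composition has deterministic communication complexity $\Omega(b\cdot\dt(\varphi))$. It is a subproblem of both $G$ and $F$.

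On the other hand, $f$ has quantum query complexity at most $N^{1/4+o(1)}$. Buhrman, Cleve, and Wigderson~\cite{BCW} show how to simulate each query with $O(\log N)$ qubits of communication when the gadget is fixed. Hence $Q^*(G)$ and $Q^*(F)$ are both at most $N^{1/4+o(1)}$.
\end{proof}

\end{document}
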